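\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Self-similar free abelian groups of infinite rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bartholdi and Sidki proved that $\Z^{(\omega)}$ acts self-similarly
  on the binary tree, and that such an action is never finite-state
  and has no non-trivial semi-invariant subgroup of finite rank. We
  give a short proof. The obstruction comes from two subgroups of the
  core, an image and a kernel, and takes the form of a bound on the
  rank, valid in every degree.
\end{abstract}
\maketitle

\section{Introduction}
An action of a group $G$ on the tree of words over a finite alphabet
is called \emph{self-similar} if it is faithful, is transitive on the
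letters, and is such that every element of $G$ acts below every letter
as an element of $G$. Its \emph{degree} is the number of letters.

Nekrashevych and Sidki~\cite{NS} described the self-similar actions of
$\Z^n$ in degree $2$. Brunner and Sidki~\cite{BrS} studied abelian
groups in all degrees, and left open whether a free abelian group of
infinite rank can act in this way. The answer for $\Z^{(\omega)}$, the
free abelian group of countably infinite rank, is the main result
of~\cite{BaS}; the terms used are defined in~\S\ref{ss:ssg}.

\begin{thm}[Bartholdi--Sidki]\label{thm:main}\leavevmode
  \begin{enumerate}
  \item The group $\Z^{(\omega)}$ has a self-similar action of degree
    $2$.
  \item No self-similar action of $\Z^{(\omega)}$, of any degree, is
    finite-state. In prime degree, and so in particular on the binary
    tree, there is no non-trivial semi-invariant subgroup of finite
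    rank, and no non-trivial finite-state element.
  \end{enumerate}
\end{thm}

The words ``of finite rank'' are absent from the introduction
of~\cite{BaS}, but appear in the precise statement
in~\cite[\S5]{BaS}. They are necessary: in every binary action of
$G=\Z^{(\omega)}$, the proper subgroup $3G$ is semi-invariant.

For the first part we keep the $2$-adic construction of~\cite{BaS},
which can be checked in a few lines without describing the action on
the boundary of the tree; see~\S\ref{ss:first}.

Our contribution is the proof of the second part,
in~\S\ref{ss:second}. The only earlier proof known to us is the
original one. It chooses a semi-invariant subgroup of minimal rank,
splits off its isolator, and writes the virtual endomorphism $f$ as a
block matrix. With $\chi$ the minimal polynomial of the first block,
it excludes $\chi(f)=0$ by examining monic factors, and then computes
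the matrices $\chi(f)f^n$ by means of a non-commutative derivation, so
as to find part of the core in the image of $\chi(f)$.

We retain the idea of looking at this image, and need none of the
other steps. For suitably scaled $\chi$, one line shows that the whole
image lies in the core. Once $\chi(f)=0$, the core also contains the
common kernel of finitely many linear forms, and this bounds the
rank. That kernel is modelled on the unobservable subspace of linear
control theory~\cite{Kalman}. We comment on the hypotheses
in~\S\ref{ss:extra}.

\section{Self-similar abelian groups}\label{ss:ssg}
We recall the standard correspondence between actions and virtual
endomorphisms~\cite{NS,N}, with proofs in the abelian case. Groups are
abelian and written additively, and maps act on the right.

A \emph{virtual endomorphism} $f\colon G\ge H\to G$ is a homomorphism
to $G$ from a subgroup $H$ of finite index. Its \emph{core} is the
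largest subgroup $K\le H$ with $Kf\le K$, and $f$ is \emph{core-free}
if the core is $0$. A subgroup $G_0\le G$ is \emph{semi-invariant} if
$(G_0\cap H)f\le G_0$.

Let $G$ act self-similarly on the tree $X^*$. The \emph{states}
$a_x\in G$ of $a\in G$, for $x\in X$, are defined by the first of the
following identities, and by faithfulness they satisfy the second:
\begin{equation}\label{eq:states}
  (xw)^a=x^a\,w^{a_x}\quad(w\in X^*),\qquad\qquad (a+b)_x=a_x+b_{x^a}.
\end{equation}
As $G$ is abelian and transitive on $X$, all letters have the same
stabilizer $H$, of index $\#X$. For $h\in H$, comparing $(h+a)_x$ with
$(a+h)_x$ gives $h_x=h_{x^a}$. Thus $hf\coloneqq h_x$ is independent
of $x$, and defines a virtual endomorphism with
\begin{equation}\label{eq:f}
  (xw)^h=x\,w^{hf}\qquad(h\in H).
\end{equation}

Conversely, given $f\colon G\ge H\to G$, take for $X$ a transversal of
$H$, let $x^a\in X$ represent $x+a$, and put
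$a_x\coloneqq(x+a-x^a)f$. The second identity in~\eqref{eq:states}
holds, so the first one defines recursively an action on $X^*$. It is
transitive on $X$ with stabilizer $H$, and satisfies~\eqref{eq:f}.

In both directions, \eqref{eq:f} shows that the kernel of the action
is a subgroup of $H$ preserved by $f$ and, by induction on word
length, that every such subgroup acts trivially. So self-similar
actions of degree $m$ yield core-free virtual endomorphisms with
$[G:H]=m$, and vice versa.

A set $S\subseteq G$ is \emph{state-closed} if $s_x\in S$ for all
$s\in S$ and $x\in X$. In that case $\langle S\rangle$ is
semi-invariant: by~\eqref{eq:states}, the elements all of whose states
lie in $\langle S\rangle$ form a subgroup, and this subgroup contains
$S$. An element is \emph{finite-state} if it belongs to a finite
state-closed set, and the action is finite-state if every element is.

\section{Proof of Theorem~\ref{thm:main}(1), an action on the binary tree}\label{ss:first}
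Let $\Z_2$ denote the $2$-adic integers. The set $2+4\Z_2$ is
uncountable, so it contains an element $\eta$ that is transcendental
over $\Q$. Inside the field $\Q_2$, put
\[G\coloneqq\Z[\eta,\eta^{-1}]\cap\Z_2,\qquad
  H\coloneqq G\cap2\Z_2=\eta G,\qquad hf\coloneqq h/\eta.\]
The group $G$ lies between $\Z[\eta]$ and $\Z[\eta,\eta^{-1}]$, both
of which are isomorphic to $\Z^{(\omega)}$. Subgroups of free abelian
groups are free, so $G\cong\Z^{(\omega)}$. We have $[G:H]=2$ because
$1\in G$. Finally, the core of $f$ is contained in
$\bigcap_n\eta^n\Z_2=0$.\qed

\medskip
The group used in~\cite[\S4]{BaS} is $\Z[\eta^{-1}]\cap\Z_2$; allowing
positive powers of $\eta$ makes $f\colon H\to G$ an isomorphism.

\section{Proof of Theorem~\ref{thm:main}(2), a bound on the rank}\label{ss:second}
The following bound also contains the more general proposition
of~\cite[\S5]{BaS}, whose hypothesis $[G:H]=[G_0:G_0\cap H]$ is
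equivalent to $G=G_0+H$.

\begin{prop}\label{prop:rank}
  Let $G$ be a free abelian group, let $f\colon G\ge H\to G$ be
  core-free, and let $G/H$ be generated by $k$ elements. If $G=G_0+H$
  for a semi-invariant subgroup $G_0$ of finite rank $d$, then $G$ has
  rank at most $kd$.
\end{prop}
\begin{proof}
  Put $m=[G:H]$. As $mG\le H$, the map $f$ extends to a linear
  endomorphism of $\Q\otimes G$, with $m^{i+1}Gf^i\le H$ for all
  $i\ge0$. It preserves the $d$-dimensional subspace
  $\Q G_0=\Q(G_0\cap H)$. Let $\chi$ be its characteristic polynomial
  on that subspace, scaled so that all coefficients lie in
  $m^{d+1}\Z$. Then
  \[K\coloneqq G\chi(f)\]
  is a subgroup of $H$. By the Cayley--Hamilton theorem
  $G_0\chi(f)=0$, so $K=H\chi(f)$ and $Kf=(Hf)\chi(f)\le K$. Hence
  $K=0$, that is, $\chi(f)=0$.

  Since $G$ is free, the quotient map $G\to G/H$ lifts along a
  surjection $\Z^k\to G/H$ to a homomorphism $\lambda\colon G\to\Z^k$,
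  whose kernel lies in $H$. Extend $\lambda$ linearly to
  $\Q\otimes G$, and put
  \[L\coloneqq\{a\in G\mid af^i\lambda=0\text{ for all }i\ge0\}.\]
  The condition for $i=0$ gives $L\le H$, so $Lf\le G$, and the
  remaining conditions then give $Lf\le L$. Hence $L=0$. But
  $\chi(f)=0$ makes every power of $f$ a rational linear combination
  of the $f^i$ with $i<d$, so $L$ is the kernel of
  \[G\to\Q^{kd},\qquad a\mapsto(af^i\lambda)_{0\le i<d}.\]
  Thus $G$ embeds in $\Q^{kd}$.
\end{proof}

Now let $G\cong\Z^{(\omega)}$ act self-similarly, with virtual
endomorphism $f\colon G\ge H\to G$. By Proposition~\ref{prop:rank},
every semi-invariant subgroup $G_0$ of finite rank satisfies
$G_0+H\ne G$.

If the action were finite-state, a transversal of $H$ would lie in a
finite state-closed set $S$, and $G_0=\langle S\rangle$ would
contradict this.

If the degree is prime, then $G_0+H\neq G$ forces $G_0\le H$. Then
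$G_0f\le G_0$, and $G_0=0$ because $f$ is core-free. In particular
every finite state-closed set generates the trivial group, so $0$ is
the only finite-state element. This proves
Theorem~\ref{thm:main}.\qed

\section{Baker's dozen}\label{ss:extra}
Freeness enters Proposition~\ref{prop:rank} through the existence of
$\lambda$, and torsion-freeness would not be enough: take $G=\Z_2$,
$H=2\Z_2$, $hf=h/2$ and $G_0=\Z$.

The last assertion of Theorem~\ref{thm:main} fails in degree $4$. The
direct product of the virtual endomorphism of~\S\ref{ss:first} with
the halving map $2\Z\to\Z$ is core-free, and the factor $\Z$ is
semi-invariant.

Transitivity on the letters cannot be dropped either. Dantas, Santos
and Sidki~\cite[Theorem~B]{DSS} give a faithful, state-closed,
finite-state action of $\Z^{(\omega)}$ on the ternary tree, with two
orbits on the first level.

\begin{thebibliography}{9}
\bibitem{BaS} L. Bartholdi and S. N. Sidki, \emph{Self-similar
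    products of groups}, Groups Geom. Dyn. \textbf{14} (2020),
  107--115. References are to the text of arXiv:1805.04732.

\bibitem{BrS} A. M. Brunner and S. N. Sidki, \emph{Abelian
    state-closed subgroups of automorphisms of $m$-ary trees}, Groups
  Geom. Dyn. \textbf{4} (2010); arXiv:0906.3450.

\bibitem{DSS} A. C. Dantas, T. M. G. Santos and S. N. Sidki,
  \emph{Intransitive self-similar groups}, J. Algebra \textbf{567}
  (2021), 564--581; arXiv:2004.08941.

\bibitem{Kalman} R. E. Kalman, \emph{Mathematical description of
    linear dynamical systems}, J. SIAM Control Ser.~A \textbf{1}
  (1963), 152--192.

\bibitem{N} V. Nekrashevych, \emph{Self-similar groups}, Math. Surveys
  Monogr. \textbf{117}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{NS} V. Nekrashevych and S. N. Sidki, \emph{Automorphisms of
    the binary tree: state-closed subgroups and dynamics of
    $1/2$-endomorphisms}, in: Groups: topological, combinatorial and
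  arithmetic aspects, London Math. Soc. Lecture Note Ser.
  \textbf{311}, Cambridge Univ. Press, 2004, 375--404.
\end{thebibliography}

\end{document}
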